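\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{de}[te]{Definition}

\title{Ricci-flat foliations of codimension one on simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct smooth codimension one foliations with Ricci-flat leaves on closed simply connected manifolds. The lowest possible dimension is five, and there our leaves are hyperk\"ahler. We prove that the connected sum of $k$ copies of $S^2\times S^3$ carries a hyperk\"ahler foliation of depth one if and only if $2\leq k\leq 21$.
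\end{abstract}

\section{Introduction}

Let $\FF$ be a smooth codimension one foliation of a closed Riemannian manifold $M$. We call $\FF$ \emph{Ricci-flat} if the metric induced on each leaf is. We consider two questions:\medskip

-- can a simply connected manifold carry a Ricci-flat foliation?\medskip

-- if so, which manifolds occur in the lowest dimension?\medskip

The curvature of the leaves is known to restrict the topology of $M$. Stuck \cite{Stuck} proved that $M$ is aspherical when the leaves have nonpositive sectional curvature. Ricci-flat manifolds of dimension at most three are flat, so the answer to the first question is negative if $\dim M\leq4$. Nonnegatively curved leaves were studied by Adams and Stuck \cite{AS} and by Bolotov \cite{Bolotov}. Simply connected examples then exist, the basic one being the Reeb foliation of $S^3$, but its open leaves need positive curvature to close up their cylindrical end.

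The questions are also related to the search for foliations with complex or symplectic leaves. Mitsumatsu \cite{Mit} made Lawson's foliation \cite{Lawson} of $S^5$ leafwise symplectic, whereas Meersseman and Verjovsky \cite{MV} showed that it cannot be made leafwise complex. A Ricci-flat K\"ahler foliation has both properties. To our knowledge, no Ricci-flat foliation of a closed simply connected manifold has been given, in any dimension.\medskip

{\bf Our results.} The first question has a positive answer.

\begin{te}\label{dims}
For every $n\geq5$ other than $8$, some closed simply connected $n$-manifold carries a Ricci-flat foliation. An example with a smooth leafwise Ricci-flat K\"ahler structure exists if and only if $n$ is odd and $n\geq5$.
\end{te}

When $\dim M=5$, we call $\FF$ \emph{hyperk\"ahler} if the holonomy group of each leaf, as a Riemannian manifold, lies in $\mathrm{SU}(2)$. We say that $\FF$ has \emph{depth one} if it has finitely many compact leaves and every other leaf is closed in their complement. For these foliations we determine exactly the possible second Betti numbers.

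\begin{te}\label{main}
\begin{enumerate}
\item For $2\leq k\leq21$, the manifold $\#_k(S^2\times S^3)$ carries a hyperk\"ahler foliation of depth one with a single compact leaf.
\item If a closed simply connected $5$-manifold $M$ carries a hyperk\"ahler foliation of depth one, then $2\leq b_2(M)\leq21$.
\end{enumerate}
\end{te}

In particular $S^5$ and $S^2\times S^3$ carry no such foliation. We do not know whether point 2 holds without the assumption on the depth, or for all Ricci-flat foliations. We also leave open the case $n=8$ of Theorem \ref{dims}.

The open leaves of our examples are the asymptotically cylindrical (ALH) gravitational instantons of Tian and Yau \cite{TY} and Hein \cite{Hein}. They spiral towards a flat $4$-torus by the classical procedure of Reeb and Lawson, in a different direction on each side. This exchange of directions kills the fundamental group, as in Kovalev's twisted connected sums \cite{Kov}. To lower $b_2$, we let the leaves describe loops in the moduli space determined by G.~Chen and X.~Chen \cite{CC}.\medskip

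{\bf Plan of the article.} Section \ref{top} describes the topology of the open leaves and Section \ref{loops} builds loops of metrics on them. Section \ref{constr} constructs the foliations of Theorem \ref{main}, and Section \ref{conv} proves the bounds on $b_2$. Section \ref{high} proves Theorem \ref{dims}.\medskip

\noindent{\bf General notation.} Homology has integer coefficients, and we identify $H_2(\T^d)$ with $\bigwedge^2H_1(\T^d)$. A \emph{triple} on a $4$-manifold is a family $\omega=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms with $\omega_i\wedge\omega_j=2\delta_{ij}\mu$ for some volume form $\mu$. It determines a hyperk\"ahler metric, for which the $\omega_i$ form a parallel frame of the self-dual forms. The group $\mathrm O(3)$ acts on triples without changing this metric.

\section{The topology of the open leaves}\label{top}

Let $X$ be the blow-up of $\mathbb{CP}^2$ at the nine base points of a generic pencil of cubics, $E_1,\dots,E_9$ the exceptional curves, and $E$ a smooth fibre of the resulting elliptic fibration. Set $Y=X\smallsetminus E$. We use the same letter for the compact manifold with boundary $\T^3$ of which $Y$ is the interior. A meridian of $E$ bounds a disc in $E_1$, so $Y$ is simply connected.

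Put $H=H_2(Y)$ and $H^*=H_2(Y,\partial Y)$. These are dual lattices, and there is an exact sequence
\[
0\longrightarrow H_2(\T^3)\longrightarrow H\stackrel{\iota}{\longrightarrow}H^*\stackrel{\partial}{\longrightarrow}H_1(\T^3)\longrightarrow0 .
\]
Thus $R=H_2(\T^3)\simeq\Z^3$ is the radical of the intersection form of $H$.

\begin{lem}\label{basis}
The lattice $H$ has a basis $\delta_1,\dots,\delta_{11}$ represented by embedded spheres of self-intersection $-2$. The first eight classes span a unimodular sublattice $P$, and $H=P\oplus R$.
\end{lem}

\pf The sequence of the pair $(X,Y)$ reads $0\to H_1(E)\to H\to[E]^\perp\to0$, where a loop of $E$ is sent to the normal circle bundle above it. If $\ell$ is the class of a line, $[E]^\perp$ has the basis
\[
\ell-E_1-E_2-E_3,\quad E_1-E_2,\quad\dots,\quad E_8-E_9,
\]
whose first eight members span the negative definite lattice $\mathrm E_8$.

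Each member is the difference of two disjoint spheres meeting $E$ once and transversally. For the first one, take $E_3$ and the strict transform of the line through the first two base points. Remove from the two spheres a small disc normal to $E$, and join them by the normal circle bundle above an embedded arc of $E$. This gives spheres $\delta_1,\dots,\delta_9$ in $Y$. To get $\delta_{10}$ and $\delta_{11}$, repeat the construction of $\delta_9$ with two arcs differing from the first by a basis of $H_1(E)$. Finally $P$ is unimodular of rank $8$, so its orthogonal complement has rank $3$ and equals $R$.\fin

A compactly supported diffeomorphism $h$ of $Y$ has a \emph{variation} $\Var h:H^*\to H$, which sends a relative cycle $x$ to $h(x)-x$. It satisfies $\Var h\circ\iota=h_*-1$ on $H$, $\iota\circ\Var h=h_*-1$ on $H^*$, and
\begin{equation}\label{comp}
\Var(hh')=\Var h+\Var h'+\Var h\circ\iota\circ\Var h' .
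\end{equation}
Let $N_h$ be the mapping torus of $h$, and $c$ the class of the last factor of $\partial N_h=\T^3\times S^1$. Then $\pi_1(N_h)=\Z$ is generated by $c$, and $H_2(N_h)=H/(h_*-1)H$. Taking the boundary of the chain $x\times[0,1]$ gives, up to a sign depending only on conventions,
\begin{equation}\label{bord}
c\wedge\partial x=\Var h\,(x)\quad\text{in }H_2(N_h),\qquad x\in H^*.
\end{equation}

For $0\leq j\leq11$, let $\tau_j$ be the product of the Dehn twists along $\delta_1,\dots,\delta_j$, and let $D_j\subset H$ be the span of these classes.

\begin{lem}\label{PL}
The image of $\Var\tau_j$ is $D_j$. If $j\leq8$, it is also equal to $(\tau_{j*}-1)H$.
\end{lem}

\pf By the Picard--Lefschetz formula, the twist along $\delta$ has variation $x\mapsto\langle x,\delta\rangle\delta$. By \eqref{comp}, $\Var\tau_j(x)=\sum_{i\leq j} n_i\delta_i$, where $(n_i)$ is obtained from $(\langle x,\delta_i\rangle)$ by a unipotent triangular integer matrix. The numbers $\langle x,\delta_i\rangle$ take arbitrary integer values as $x$ ranges over $H^*$. If $j\leq8$, they already do so as $x$ ranges over $\iota(P)$.\fin

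For $u\in H_1(\T^3)$, the \emph{collar twist} $\kappa_u$ is given on a collar $[0,1]\times\T^3$ by $(t,z)\mapsto(t,z+\chi(t)u)$, where $\chi$ is a cut-off function going from $0$ to $1$. Its variation is $x\mapsto\pm u\wedge\partial x\in R$.

\begin{lem}\label{collar}
If $\varphi$ is compactly supported and acts trivially on $H$, then $\Var(\varphi\kappa_u)=0$ for some $u$.
\end{lem}

\pf By duality $\varphi$ acts trivially on $H^*$. Hence $\Var\varphi$ vanishes on $\iota(H)$ and has values in $\ker\iota$, that is, $\Var\varphi=S\circ\partial$ with $S:H_1(\T^3)\to R$. By \eqref{bord}, the classes $c\wedge a-Sa$ of $\partial N_\varphi$ bound in $N_\varphi$, so their mutual intersection numbers vanish. This means that $a\wedge Sb+b\wedge Sa=0$ for all $a,b$. Every skew integer form on $\Z^3$ is $(a,b)\mapsto a\wedge u\wedge b$ for some $u\in\Z^3$. Therefore $Sb=u\wedge b$, and by \eqref{comp} one of $\kappa_{\pm u}$ has the required property.\fin

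\section{Loops of gravitational instantons}\label{loops}

\begin{de}
A triple $\omega$ on $Y$ is \emph{ALH} if the end of $Y$ has a chart $(t,z)\in\left]t_0,\infty\right[\times\T^3$ in which $\omega-\omega^\infty$ and all its derivatives are $O(e^{-\varepsilon t})$. Here $\varepsilon>0$ and $\omega^\infty$ is a constant triple whose metric is a product $dt^2+g_{\T^3}$. A smooth family $(\omega_\theta)$ is \emph{admissible} if these estimates hold with a fixed chart, a fixed $\omega^\infty$ and a fixed $\varepsilon$, locally uniformly in $\theta$ and including the derivatives in $\theta$.
\end{de}

The \emph{period} of $\omega$ is the homomorphism $H\to\R^3$ given by integration. We use the following results of Chen and Chen.

\begin{te}[\cite{CC}]\label{torelli}
Every non flat ALH gravitational instanton is diffeomorphic to $Y$. Moreover, let $p_R$ be an isomorphism of $R$ onto a lattice of $\R^3$, with the appropriate orientation. Let $\mathcal P$ be the set of its extensions $p:H\to\R^3$ that vanish on no class of square $-2$. Then each $p\in\mathcal P$ is the period of an ALH triple on $Y$, which is unique up to a diffeomorphism acting trivially on $H$.
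\end{te}

We fix $p_R$ from now on. The set $\mathcal P$ is connected, being the complement, in an affine space, of a locally finite union of subspaces of codimension $3$.

All these triples have the same limit. Indeed, the cross-section of the end is oriented and its second homology is $R$, so Poincar\'e duality marks its first homology. We only use charts respecting this marking. The restrictions $\sigma_i$ of the $\omega_i^\infty$ to $\T^3$ are then determined by $p_R$. They are orthonormal for $g_{\T^3}$, and $\omega^\infty_i=\sigma_i+dt\wedge*\sigma_i$.

Two such charts for the same triple differ by a translation of $\R\times\T^3$, up to an error which decays exponentially with all its derivatives. To see this, note that the transition map has bounded differential. The transformation law of Christoffel symbols then shows that its higher derivatives decay exponentially. So it is asymptotic to an isometry of the cylinder preserving the end and the marking.

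We also need the triples to depend smoothly on their periods. The proof uses Donaldson's formulation \cite{Don} of the equations.

\begin{lem}\label{ift}
Let $\omega$ be an ALH triple with period $p_0\in\mathcal P$. There is an admissible family $(\omega_p)$, indexed by a neighbourhood of $p_0$ in $\mathcal P$, such that $\omega_{p_0}=\omega$ and $\omega_p$ has period $p$.
\end{lem}

\pf As $p-p_0$ vanishes on $R$, it is represented by three closed compactly supported forms $\beta=(\beta_i)$, depending linearly on $p-p_0$. We look for three $1$-forms $a=(a_i)$ such that $\omega'=\omega+\beta+da$ satisfies
\begin{equation}\label{eq}
(\omega_i'\wedge\omega_j')_0=0,
\end{equation}
where the subscript denotes the trace-free part of the matrix.

Let $C^{k,\alpha}_\varepsilon$ be the H\"older spaces of tensors decaying like $e^{-\varepsilon t}$. For small $\varepsilon>0$, the operator
\[
\mathcal D=d^*+d^+:C^{k+1,\alpha}_\varepsilon(\Lambda^1)\to C^{k,\alpha}_\varepsilon(\Lambda^0\oplus\Lambda^+)
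\]
is Fredholm, and its image is the annihilator of the solutions of the adjoint equation that are $O(e^{\varepsilon t})$; see \cite{LM}. In the parallel frame $(1,\omega_1,\omega_2,\omega_3)$, the components of such a solution are harmonic functions. For small $\varepsilon$ each is asymptotic to $A+Bt$. Stokes' formula gives $B=0$, and the maximum principle shows that the function is constant. So the cokernel of $\mathcal D$ is dual to the span of $1,\omega_1,\omega_2,\omega_3$.

Let $\chi$ be a cut-off function supported in the end and equal to $1$ near infinity. Enlarge the domain of $\mathcal D$ by the four forms $\chi\,dt$ and $\chi\,dz_l$. By Stokes' formula,
\[
\int_Y d^*(\chi\,dt)=-\operatorname{vol}(\T^3),\qquad\int_Y d(\chi\,dz_l)\wedge\omega_j=\int_{\T^3}dz_l\wedge\sigma_j,
\]
and the mixed pairings vanish. This pairing is nondegenerate, so the enlarged operator has a bounded right inverse. Notice that $da$ decays exponentially for every $a$ in the enlarged domain.

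Given a field $m\in C^{k,\alpha}_\varepsilon$ of trace-free symmetric $3\times3$ matrices, use this right inverse to solve $d^*a_i=0$, $d^+a_i=\sum_jm_{ij}\omega_j$. After division by $\mu$, Equation \eqref{eq} becomes
\[
4m+L(\beta)+Q(\beta+da)=0,
\]
with $L$ linear and $Q$ quadratic. By the implicit function theorem, it has a small solution $m$ depending smoothly on $p$. The corresponding $a$ solves a first order system which is a small perturbation of $\mathcal D$, hence is elliptic. Schauder estimates on unit balls, applied to this system and to its derivatives in $p$, give the exponential decay of all the derivatives of $da$.\fin

\begin{prop}\label{loop}
For $0\leq j\leq11$, there are a compactly supported diffeomorphism $h$ of $Y$ with $\Var h=\Var\tau_j$ and an admissible family $(\omega_\theta)_{\theta\in\R}$ with $\omega_{\theta+1}=h^*\omega_\theta$.
\end{prop}

\pf Take a triple $\omega$ with period in $\mathcal P$, together with a chart of its end. The triple $\tau_j^*\omega$ is ALH in the same chart and its period lies in $\mathcal P$. Join the two periods by a smooth path. By Theorem \ref{torelli} and Lemma \ref{ift}, the path is a finite union of arcs over each of which there is an admissible family. We reparametrize these families so that they are constant near their endpoints.

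At each junction, Theorem \ref{torelli} identifies the two triples by a diffeomorphism acting trivially on $H$. It likewise identifies the first triple with $\omega$ and the last with $\tau_j^*\omega$. The two charts meeting at a junction differ by a translation and an exponentially small term. While the triple stays constant, we pass from one to the other by affine interpolation, which yields charts for $t$ large enough.

We obtain a bundle over $[0,1]$ with fibrewise triples and smoothly varying charts of the ends. Trivialize it in a way that agrees with the charts near infinity. This gives an admissible family on $Y$ from $\omega$ to $\varphi^*\tau_j^*\omega$, where $\varphi$ is compactly supported and acts trivially on $H$. Inserting the loop of charts $(t,z+su)$, $0\leq s\leq1$, composes $\varphi$ with the collar twist $\kappa_{\pm u}$. By Lemma \ref{collar} we may therefore assume that $\Var\varphi=0$. Set $h=\tau_j\varphi$ and extend the family by $\omega_{\theta+1}=h^*\omega_\theta$. The equality of the variations follows from \eqref{comp}.\fin

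\section{Construction of the foliations}\label{constr}

Let $\T^3=\R^3/\Lambda_\infty$ be the Euclidean torus at infinity. Given $c=(\lambda,v)\in\R\times\R^3$ with $\lambda>0$, the flat torus $K=\R^4/(\Lambda_\infty\oplus\Z c)$ carries the constant triple $\omega^\infty$. We denote by $(\tau,\zeta)$ the coordinates of $\R\times\R^3$, and we put $\rho(r)=r^2e^{-1/r}$ for $r>0$ and $\rho(0)=0$.

\begin{lem}\label{spiral}
Let $h$ and $(\omega_\theta)$ be as in Proposition \ref{loop}. The foliation of the interior of $N_h$ by the fibres $(Y,\omega_\theta)$ extends smoothly, with its triples, by adding $(K,\omega^\infty)$ as a boundary leaf. The last factor of $\partial N_h=\T^3\times S^1$ represents $c$. In a collar $K\times[0,r_0[$ the foliation is defined by $dr+\rho(r)\,d\tau$. If its tangent spaces are identified with $TK$ by projection, the triples agree with $\omega^\infty$ to infinite order along $r=0$.
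\end{lem}

\pf Since $h$ has compact support, the end of the open mapping torus has coordinates $(t,z,\theta)$ with $\theta\in\R/\Z$. Set
\[
\tau=t+\lambda\theta,\qquad\zeta=z+\theta v,\qquad r=1/\log t .
\]
Replacing $\theta$ by $\theta+1$ translates $(\tau,\zeta)$ by $c$. So these formulas define a diffeomorphism of the end onto $K\times\left]0,r_0\right[$. As $dr=-\rho(r)\,dt$, we have $dr+\rho(r)\,d\tau=\lambda\rho(r)\,d\theta$.

On a leaf, the projection to $K$ is given by a translation in the coordinates $(t,z)$. The coefficients of the leafwise triple therefore differ from those of $\omega^\infty$ by functions of $(t,z,\theta)$ whose derivatives are all $O(e^{-\varepsilon t})$. The derivatives of $(t,z,\theta)$ with respect to $(\tau,\zeta,r)$ grow at most polynomially in $t=e^{1/r}$. Hence the difference tends to $0$ as $r\to0$, with all its derivatives in $(\tau,\zeta,r)$.\fin

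\noindent{\bf Proof of Theorem \ref{main}, point 1.} Write $k=21-j_1-j_2$ with $0\leq j_1\leq11$ and $0\leq j_2\leq8$. Let $N_1$, $N_2$ be the mapping tori given by Proposition \ref{loop} for $j_1$ and $j_2$.

{\bf (i) The compact leaf.} Let $(f_1,f_2,u_1)$ be a basis of $\Lambda_\infty\subset\{0\}\times\R^3$. Let $u_2$ be the image of $u_1$ by a quarter turn of $\R^4$ around the plane spanned by $f_1,f_2$. Put
\[
\Lambda_i=\langle f_1,f_2,u_i\rangle,\qquad\Lambda=\Lambda_1+\Lambda_2,\qquad c=u_1+u_2,\qquad K=\R^4/\Lambda .
\]
Then $\Lambda=\Lambda_i\oplus\Z c$ for both values of $i$. For each $i$, there is a linear isometry of $\R^4$ sending $\Lambda_i$ to $\Lambda_\infty$ and $c$ into the half-space $\tau>0$. Composing it if necessary with $(\tau,\zeta)\mapsto(\tau,-\zeta)$, we may assume that it preserves the orientation. Lemma \ref{spiral} then makes $K$ the boundary leaf of $N_i$. The two triples obtained on $K$ have the same metric and the same orientation. After applying a constant element of $\mathrm O(3)$ to the triples of $N_2$, they coincide.

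Glue $N_1$ and $N_2$ along $K$, using the collars of Lemma \ref{spiral}, and call the result $M$. On both sides of $K$, the foliation and the triples agree to infinite order with those of the product $K\times\R$. So they are smooth on $M$. We extend the leafwise metric to $M$ by declaring a transverse vector field to be a unit normal. The foliation is hyperk\"ahler, it has depth one, and $K$ is its only compact leaf.

{\bf (ii) The fundamental group.} The map $\Lambda=\pi_1(K)\to\pi_1(N_i)$ is onto, with kernel $\Lambda_i$. By van Kampen's theorem, $\pi_1(M)=\Lambda/(\Lambda_1+\Lambda_2)$ is trivial.

{\bf (iii) The homology.} The Mayer--Vietoris sequence gives
\[
0\to\operatorname{coker}\Bigl(\textstyle\bigwedge^2\Lambda\to H_2(N_1)\oplus H_2(N_2)\Bigr)\to H_2(M)\to\Lambda_1\cap\Lambda_2\to0,
\]
and $\Lambda_1\cap\Lambda_2\simeq\Z^2$. Consider first the subgroup $c\wedge\Lambda=c\wedge\Lambda_1=c\wedge\Lambda_2$. By \eqref{bord} and Lemma \ref{PL}, since $j_2\leq 8$, it maps to zero in
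\[
H_2(N_2)=H/D_{j_2}=(P/D_{j_2})\oplus R .
\]
By the same results, the quotient of $H_2(N_1)$ by its image is $H/D_{j_1}$. The complementary subgroup $\bigwedge^2\Lambda_2$ maps isomorphically onto the summand $R$ of $H_2(N_2)$. So the cokernel is isomorphic to $(H/D_{j_1})\oplus(P/D_{j_2})$, which is free of rank $19-j_1-j_2$. Hence $H_2(M)\simeq\Z^k$.

Finally, the triples reduce the structure group of $TM=T\FF\oplus\R$ to $\mathrm{SU}(2)$, so $M$ is spin. By Smale's theorem \cite{Smale}, a closed simply connected spin $5$-manifold with $H_2\simeq\Z^k$ is diffeomorphic to $\#_k(S^2\times S^3)$.\fin

\section{The bounds on the second Betti number}\label{conv}

In this section $M$ is a closed simply connected $5$-manifold and $\FF$ is a hyperk\"ahler foliation of depth one. Both are oriented, and every compact leaf separates $M$. We call \emph{blocks} the compact manifolds obtained by cutting $M$ along the compact leaves.

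We recall the classical structure of smooth foliations of depth one; see \cite{CaCo}. The interior of a block $N$ fibres over the circle, with the leaves as fibres. In particular there is at least one compact leaf. A fibre has finitely many ends. Each of them spirals towards a component of $\partial N$, onto which it projects as one half of an infinite cyclic covering. The ends lying over a given component form one non empty orbit of the monodromy.

\begin{lem}\label{blocks}
The compact leaves are flat tori. For each block $N$, one of the following holds:
\begin{enumerate}
\item $\partial N$ has two components, and the inclusion of each is a homotopy equivalence;
\item $\partial N$ is connected, and the interior leaves are diffeomorphic to $Y$.
\end{enumerate}
\end{lem}

\pf A non trivial element of $\mathrm{SU}(2)$ does not have the eigenvalue $1$. So a complete flat hyperk\"ahler $4$-manifold is a quotient of $\R^4$ by translations. A compact leaf $K$ is null-homologous, hence $\chi(K)=\langle e(T\FF),[K]\rangle=0$. For a Ricci-flat metric, the Gauss--Bonnet integrand is a positive multiple of the squared norm of the curvature. Thus $K$ is flat, and it is a torus.

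Let $L$ be an interior leaf of $N$. It is complete. Along each of its ends, its metric converges smoothly to that of a flat cylinder $\R\times\T^3$. In particular $L$ has linear volume growth.

Suppose that $L$ has at least two ends. By the splitting theorem \cite{CG}, it is the product of $\R$ and a closed Ricci-flat $3$-manifold. So it is flat, and $L=\R\times\T^3$. If the monodromy exchanged the two ends, the surjection $\pi_1(N)\to\Z\to\Z/2$ given by the fibration would vanish on $\partial N$. It would then extend to $\pi_1(M)$, which is absurd. Therefore $\partial N$ has two components. Each of them is homotopy equivalent to the mapping torus of one end of $L$, and the inclusion of this end in $L$ is a homotopy equivalence. This is case 1.

Suppose that $L$ has one end. Then $\partial N$ is connected. The leaf $L$ is not flat, since a quotient of $\R^4$ by translations with linear growth has two ends. Exhaust $L$ by the domains bounded by the successive lifts of a fixed linear $3$-torus of $\partial N$. They have the same Euler characteristic, and the boundary terms of their Gauss--Bonnet formulas are bounded. So the curvature of $L$ is square integrable. By the classification of Sun and Zhang \cite{SZ}, a complete, non compact, non flat hyperk\"ahler $4$-manifold with square integrable curvature is of type ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$. Only the type ALH has linear growth. By Theorem \ref{torelli} we are in case 2.\fin

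\noindent{\bf Proof of Theorem \ref{main}, point 2.} The graph having the blocks as vertices and the compact leaves as edges is a finite tree. By Lemma \ref{blocks} it is a segment. Its two extremities are blocks $N_1$, $N_2$ of the second kind, and the other blocks are of the first kind. So $M$ is homotopy equivalent to a union of $N_1$ and $N_2$ along $\T^4$.

The Wang sequence gives $H_1(N_i)=\Z$ and $b_2(N_i)\leq b_2(Y)=11$. As $H_1(M)=0$, the map $H_1(\T^4)\to H_1(N_1)\oplus H_1(N_2)$ is onto, with kernel of rank $2$. Therefore
\[
b_2(M)=2+b_2(N_1)+b_2(N_2)-s,
\]
where $s$ is the rank of $H_2(\T^4)\to H_2(N_1)\oplus H_2(N_2)$. In particular $b_2(M)\geq2$. By Poincar\'e--Lefschetz duality, the map $H_2(\partial N_1)\to H_2(N_1)$ has rank $\frac12b_2(\T^4)=3$. Hence $s\geq3$ and $b_2(M)\leq21$.\fin

\section{Examples in higher dimensions}\label{high}

\noindent{\bf Proof of Theorem \ref{dims}.} Theorem \ref{main} gives the case $n=5$. For $n=5+d$ with $d\in\{1,2\}$, let $N$ be one of the foliated manifolds of Lemma \ref{spiral}. Multiplying its leaves by a flat torus gives a Ricci-flat foliation of $N\times\T^d$. The map $\Z^{4+d}=\pi_1(\partial N\times\T^d)\to\pi_1(N\times\T^d)$ is onto, and its kernel $A$ is a direct summand of rank $3$. As $4+d\leq6$, there is $g\in\mathrm{SL}_{4+d}(\Z)$ such that $A+gA=\Z^{4+d}$.

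Attach two copies of $N\times\T^d$ to the two ends of $\T^{4+d}\times[0,1]$, one by the identity and the other by $g$. Foliate the middle piece by tori, and endow them with a path of flat metrics, constant near its endpoints, which joins the two boundary metrics. By Lemma \ref{spiral} the result is a smooth Ricci-flat foliation. The manifold has fundamental group $\Z^{4+d}/(A+gA)=0$.

When $d=2$, the leaves of $N\times\T^2$ are K\"ahler. The constant K\"ahler structures on $\T^6$ with a given orientation form the connected space $\mathrm{GL}_6^+(\R)/\mathrm U(3)$, so the path can be chosen among them.

We now have examples in dimensions $5$, $6$ and $7$. For $m\geq2$, a smooth hypersurface of degree $m+2$ in $\mathbb{CP}^{m+1}$ is simply connected, and it has a Ricci-flat K\"ahler metric by Yau's theorem \cite{Yau}. Its products with the examples of dimensions $5$ and $6$ cover all $n\geq9$, and they are leafwise K\"ahler when $n$ is odd. Conversely, K\"ahler leaves force $n$ to be odd, and Stuck's theorem excludes $n\leq4$.\fin

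\begin{thebibliography}{99}
\bibitem{AS} S.~Adams, G.~Stuck, Splitting of nonnegatively curved leaves in minimal sets of foliations, \emph{Duke Math. J.} 71 (1993).
\bibitem{Bolotov} D.~V.~Bolotov, Topology of codimension-one foliations of nonnegative curvature I, II, \emph{Sb. Math.} 204 (2013) and 205 (2014).
\bibitem{CaCo} J.~Cantwell, L.~Conlon, Poincar\'e--Bendixson theory for leaves of codimension one, \emph{Trans. Amer. Math. Soc.} 265 (1981).
\bibitem{CG} J.~Cheeger, D.~Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, \emph{J. Differential Geom.} 6 (1971).
\bibitem{CC} G.~Chen, X.~Chen, Gravitational instantons with faster than quadratic curvature decay (III), \emph{Math. Ann.} 380 (2021).
\bibitem{Don} S.~K.~Donaldson, Two-forms on four-manifolds and elliptic equations, in \emph{Inspired by S.~S.~Chern}, World Scientific, 2006.
\bibitem{Hein} H.-J.~Hein, Gravitational instantons from rational elliptic surfaces, \emph{J. Amer. Math. Soc.} 25 (2012).
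\bibitem{Kov} A.~Kovalev, Twisted connected sums and special Riemannian holonomy, \emph{J. Reine Angew. Math.} 565 (2003).
\bibitem{Lawson} H.~B.~Lawson, Codimension-one foliations of spheres, \emph{Ann. of Math.} 94 (1971).
\bibitem{LM} R.~Lockhart, R.~McOwen, Elliptic differential operators on noncompact manifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 12 (1985).
\bibitem{MV} L.~Meersseman, A.~Verjovsky, Correction to ``A smooth foliation of the 5-sphere by complex surfaces'', \emph{Ann. of Math.} 174 (2011).
\bibitem{Mit} Y.~Mitsumatsu, Leafwise symplectic structures on Lawson's foliation, \emph{J. Symplectic Geom.} 16 (2018).
\bibitem{Smale} S.~Smale, On the structure of 5-manifolds, \emph{Ann. of Math.} 75 (1962).
\bibitem{Stuck} G.~Stuck, Un analogue feuillet\'e du th\'eor\`eme de Cartan--Hadamard, \emph{C. R. Acad. Sci. Paris} 313 (1991).
\bibitem{SZ} S.~Sun, R.~Zhang, Collapsing geometry of hyperk\"ahler 4-manifolds and applications, \emph{Acta Math.} 232 (2024).
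\bibitem{TY} G.~Tian, S.-T.~Yau, Complete K\"ahler manifolds with zero Ricci curvature I, \emph{J. Amer. Math. Soc.} 3 (1990).
\bibitem{Yau} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978).
\end{thebibliography}

\end{document}
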